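\documentclass[a4paper,10pt]{article}
\usepackage{amssymb,amsthm,amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\Sw}{\mathcal{S}}
\newcommand{\SH}{\mathcal{SH}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\WF}{\mathrm{WF}}
\newcommand{\jb}[1]{\langle #1\rangle}

\title{Sharp Resolution of the Wavefront Set\\ by Continuous Shearlets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The wavefront set of a distribution can be read from the decay of its shearlet coefficients at fine scales. For regularity of finite order the known direct and inverse theorems are separated by a gap, and they impose conditions on the shearlet $\psi$ that are only known to be sufficient. We determine the gap and the conditions exactly. In the plane, coefficient decay of order $K$ implies directional Fourier decay of order $K-3/4$ for every nonzero real $\psi\in L^2$, with no assumption on smoothness, decay or moments. Fourier decay of order $K+3/4$ implies coefficient decay of order $K$ if and only if $\psi$ satisfies three explicit conditions. Both exponents are optimal, which answers a question of Grohs. We also find all $\psi\in L^2$ that resolve the full wavefront set, and we characterize the Sobolev wavefront set without loss by compactly supported shearlets with the least possible number of vanishing moments. The results hold for anisotropic generalized shearlet groups in every dimension.
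\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Previous work and notation}

An isotropic wavelet transform finds the points at which a function is singular. To find the directions of the singularities as well, one needs atoms whose angular resolution improves as the scale shrinks. Cand\`es and Donoho \cite{CD} showed that curvelets achieve this, and Kutyniok and Labate \cite{KL} did the same for shearlets. Both papers work with special band-limited atoms. Two questions arise: which atoms can be used, and how much regularity corresponds to a given rate of coefficient decay?

We study these questions for the generalized shearlet groups of \cite{ADDDF}. Let $d\ge2$ and write $x=(x_1,x')\in\R\times\R^{d-1}$. Fix $\lambda_2,\dots,\lambda_d\in(0,1)$ and put
$$
A_a=\mathrm{diag}(a,a^{\lambda_2},\dots,a^{\lambda_d}),\quad
\kappa=\tfrac12\Big(1+\sum_{j\ge 2}\lambda_j\Big),\quad
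\lambda=\max_j\lambda_j,\quad \mu=\min_j\lambda_j .
$$
The \emph{shears} are a smooth family $(S_s)_{s\in\R^{d-1}}$ of upper triangular matrices with unit diagonal. We assume that they form a commutative group which is normalized by every $A_a$, and that they are labelled so that $S_s^{-T}e_1=(1,s)$. The standard choice is $S_sx=(x_1-s\cdot x',x')$. By \emph{the planar case} we mean this choice with $d=2$ and $\lambda_2=1/2$, so that $\kappa=3/4$.

Let $T_tf=f(\cdot-t)$ and $D_hf=|\det h|^{-1/2}f(h^{-1}\cdot)$. We call $(f,\psi)$ a \emph{pair} if $f,\psi\in L^2(\R^d)$, or if $f\in\Sw'(\R^d)$ and $\psi\in\Sw(\R^d)$.

\begin{definition}
The \emph{shearlet transform} of a pair $(f,\psi)$ is
$$
\SH_\psi f(a,s,t)=\langle f,\psi_{ast}\rangle,\qquad
\psi_{ast}=T_tD_{S_s}\psi_a,\quad \psi_a=D_{A_a}\psi .
$$
We let $\D^K_\psi(f)$ be the set of $(t_0,s_0)\in\R^d\times\R^{d-1}$ which have a neighbourhood $U\times V$ such that
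$$
|\SH_\psi f(a,s,t)|\le Ca^K\qquad(0<a\le1,\ s\in V,\ t\in U).
$$
If one neighbourhood serves for all $K$, the point belongs to $\D^\infty_\psi(f)$. It belongs to $\Q^r_\psi(f)$ if, for some neighbourhood,
$$
\int_U\int_V\int_0^1|\SH_\psi f(a,s,t)|^2a^{-2r-d-1}\,da\,ds\,dt<\infty .
$$
\end{definition}

\begin{definition}
A window $\psi\in L^2$ is \emph{two-sided} if $\hat\psi$ is nonzero on a set of positive measure in each of the half-spaces $\pm\omega_1>0$. A window $\psi\in\Sw$ has \emph{exactly $M<\infty$ vanishing moments} if $\hat\psi=\omega_1^M\hat\theta$ with $\theta\in\Sw$ and $\hat\theta(0,\cdot)\not\equiv0$. If $\hat\psi$ vanishes to infinite order on $\omega_1=0$, we put $M=\infty$.
\end{definition}

Every nonzero real window is two-sided. The wavefront sets $\WF$, $\WF^N$ and $\WF_{H^r}$ are recalled in Section~\ref{sec:wf}. Grohs removed the band limitation from \cite{KL} and proved the following, in which two-sidedness is tacitly assumed.

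\begin{theorem}[{\cite[Section 6]{G}}]\label{thm:grohs}
Consider the planar case. If $\psi\in\Sw$ has infinitely many vanishing moments, then $\D_\psi^\infty(f)=\WF(f)^c$ for all $f\in\Sw'$. If $\psi$ has enough smoothness, decay and vanishing moments, depending on $K$ and $\varepsilon>0$, then for all $f\in L^2$
\begin{equation}\label{eq:grohs}
\WF^{K+3/4+\varepsilon}(f)^c\subseteq\D^K_\psi(f)\subseteq\WF^{K-11/4-\varepsilon}(f)^c .
\end{equation}
\end{theorem}

Grohs left open whether (\ref{eq:grohs}) can be replaced by an equality. He also proposed extending to general windows the square function characterization of microlocal Sobolev regularity known for curvelets \cite{CD}.

The case of infinite order was later extended to general dilation groups and band-limited windows by Fell, F\"uhr and Voigtlaender \cite{FFV}; see \cite{ADDDF} for the groups used here. Han, Paul and Shukla \cite{HPS} proved the square function characterization for the classical band-limited shearlets in the plane. For these windows their results improve the last exponent in (\ref{eq:grohs}) to $K-1-\varepsilon$.

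The work closest to ours is that of F\"uhr and Ghandehari \cite{FG}. For a class of dilation groups containing many generalized shearlet groups, and for Schwartz windows with enough vanishing moments, they show that $N$-regularity implies decay $O(\|h\|^{N-\delta_1})$ in the dilation $h$, and that it follows from decay $O(\|h\|^{\alpha N+\delta_2})$, with suitable $\alpha\ge1$ and $\delta_1,\delta_2\ge0$. They call this a near characterization and remark that, to their knowledge, the gap cannot be closed. (The set they call the Sobolev wavefront set is our $\WF^N$, not $\WF_{H^r}$.)

\medskip
{\bf A Word on Notation.} We use $\hat f(\xi)=\int f(x)e^{-2\pi ix\cdot\xi}dx$ and $\jb\xi=(1+|\xi|^2)^{1/2}$. The symbols $\lesssim$ and $\approx$ hide constants independent of the running variables, and $O(a^\infty)$ means $O(a^k)$ for all $k$ as $a\to0$. For $m\ge0$, $\Sw'_m$ is the set of tempered distributions that lie locally in $H^{-m}$. Every tempered distribution belongs to some $\Sw'_m$.

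\subsection{Contributions}

We state the results here in the planar case; the general versions are Theorems \ref{thm:count} and \ref{thm:I}--\ref{thm:III}. The first is the sharp form of (\ref{eq:grohs}).

\begin{theorem}
Let $\psi\in L^2(\R^2)$ be two-sided and let $K>0$.
\begin{itemize}
\item[(i)] $\D^K_\psi(f)\subseteq\WF^{K-3/4}(f)^c$ for all $f\in L^2$.
\item[(ii)] $\WF^{K+3/4}(f)^c\subseteq\D^K_\psi(f)$ holds for all $f\in L^2$ if and only if, as $R\to\infty$,
$$
\int_{|x_1|>R^2\text{ or }|x_2|>R}|\psi|^2=O(R^{-4K}),\qquad
\int_{|\omega_2|>R|\omega_1|}|\hat\psi|^2=O(R^{-4K}),
$$
and $\int|\hat\psi(\omega)||\omega_1|^{-K-3/4}d\omega<\infty$.
\item[(iii)] For every $\psi$ as in (ii), the exponent $K+3/4$ cannot be lowered. If $K>3/4$, the exponent $K-3/4$ cannot be raised.
\item[(iv)] There is no $N$ such that $\D^K_\psi(f)=\WF^N(f)^c$ for all $f\in L^2$.
\end{itemize}
\end{theorem}

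For $K\le3/4$ the set $\WF^{K-3/4}(f)$ is empty, so the restriction in (iii) only excludes a vacuous case. The second result lists the windows that resolve the full wavefront set.

\begin{theorem}
A window $\psi\in L^2(\R^2)$ satisfies $\D^\infty_\psi(f)=\WF(f)^c$ for all $f\in L^2$ if and only if it is two-sided and $|x|^k\psi$ and $(\omega_2/\omega_1)^k\hat\psi$ belong to $L^2$ for all $k\in\mathbb N$.
\end{theorem}

This class contains discontinuous functions, but no compactly supported ones. At finite order compact support is possible, and we can count the moments that are needed.

\begin{theorem}
Let $\psi\in\Sw(\R^2)$ be two-sided with exactly $M$ vanishing moments, and let $K>1/4$ and $r>0$. Then
\begin{align*}
\WF^{K+3/4}(f)^c\subseteq\D^K_\psi(f)\ \text{ for all }f\in L^2&\iff M\ge2K-\tfrac12,\\
\WF_{H^r}(f)^c=\Q^r_\psi(f)\ \text{ for all }f\in L^2&\iff M\ge2r+\tfrac12 .
\end{align*}
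\end{theorem}

The inverse theorems of \cite{G,FG} use a reconstruction formula in which $\psi$ also serves for synthesis, and this puts conditions on $\psi$. We avoid them by averaging $\psi$ over a compact set of dilations. The average has a smooth Fourier transform, and dividing by it produces a band-limited window. The averaging is G\aa rding's construction of smooth vectors \cite{Ga}. Transfer of coefficient decay between windows with many vanishing moments is a main tool of \cite{FG}. Independence of the window is known for the wave packet transform with Schwartz windows \cite{KKI}.

\medskip
{\bf Outline.} Section~\ref{sec:wf} collects facts on wavefront sets and on the dilation group. Section~\ref{sec:direct} proves the direct theorem and the necessity of its hypotheses. The reproducing formula of Section~\ref{sec:rep} leads to the inverse theorem in Section~\ref{sec:inverse}. Section~\ref{sec:res} combines these results. Two computations are deferred to the appendix.

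\section{The wavefront set}\label{sec:wf}

\subsection{Definition}

As in \cite{KL,G}, directions are described by slopes, so $\xi$ and $-\xi$ are not distinguished. For $V\subseteq\R^{d-1}$ let $\C(V)=\{\xi:\xi_1\ne0,\ \xi'/\xi_1\in V\}$.

\begin{definition}
Let $f\in\Sw'$ and $N\in\R$. The point $(t_0,s_0)$ is \emph{$N$-regular} if there are $\Phi\in C_c^\infty$, equal to $1$ near $t_0$, and a neighbourhood $V$ of $s_0$ such that
$$
\jb\xi^N\widehat{\Phi f}\in L^\infty(\C(V)).
$$
The remaining points of $\R^d\times\R^{d-1}$ form $\WF^N(f)$. Requiring $\jb\xi^r\widehat{\Phi f}\in L^2(\C(V))$ instead defines $\WF_{H^r}(f)$. Requiring that one choice of $\Phi$ and $V$ work for all $N$ defines $\WF(f)$.
\end{definition}

Directions with $\xi_1=0$ are reached by permuting the coordinates, which in the plane gives the usual vertical shearlets. We do not mention them again. The next lemma is standard; compare \cite[Lemma 8.1.1]{Ho}.

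\begin{lemma}\label{lem:loc}
Let $u\in H^{-m}$, $q\in\{2,\infty\}$, and suppose that $\jb\xi^N\hat u\in L^q(\C(V))$ with $V$ open. Then $\jb\xi^N\widehat{\Phi u}\in L^q(\C(V'))$ for every $\Phi\in C_c^\infty$ and every compact $V'\subset V$.
\end{lemma}

\begin{proof}
Split $\widehat{\Phi u}(\xi)=\int\hat\Phi(\xi-\zeta)\hat u(\zeta)d\zeta$ according to whether $\zeta\in\C(V)$. For the first part use $\jb\xi^N\lesssim\jb\zeta^N\jb{\xi-\zeta}^{|N|}$ and Young's inequality. In the second part $|\xi-\zeta|\gtrsim|\xi|+|\zeta|$ for $\xi\in\C(V')$, so it decays rapidly by Cauchy--Schwarz.
\end{proof}

In particular, a cutoff $\Phi$ in the definition may be replaced by any test function supported where $\Phi=1$. Moreover, $(0,0)\notin\WF(f)$ for every $f$ in the Hilbert space
$$
X_m=\{f\in H^{-m}:\ \hat f(\xi)=0\text{ for }|\xi'|\le|\xi_1|\}.
$$

\subsection{The dual action}

Let $\HH=\{S_sA_a\}$. From now on $h$ always denotes $S_sA_a$, and we also write $\SH_\psi f(h,t)$. For $a\le1$ and bounded $s$ we have $\|h\|\lesssim a^\mu$. Note that
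\begin{equation}\label{eq:ft}
\hat\psi_{ast}(\xi)=e^{-2\pi it\cdot\xi}\hat\psi_a(S_s^T\xi)=a^\kappa e^{-2\pi it\cdot\xi}\hat\psi(h^T\xi),
\end{equation}
and that $S_s^T$ preserves both Lebesgue measure and the first coordinate. Define $s*\sigma$ by $S_{s*\sigma}=S_sS_\sigma$. Then $(1,s*\sigma)=S_s^{-T}(1,\sigma)$ and $S_0=I$.

\begin{lemma}\label{lem:group}
\begin{itemize}
\item[(i)] $h^{-T}e_1=a^{-1}(1,s)$ and $hS_\sigma A_b=S_{s*\sigma(a)}A_{ab}$, where $\sigma(a)=(a^{1-\lambda_j}\sigma_j)_{j}$. In particular, if $g$ stays in a compact subset of $\HH$ and $s$ is bounded, then $hg$ has scale $\approx a$ and shear parameter $s+o(1)$ as $a\to0$.
\item[(ii)] $dh=a^{2\kappa-d-1}da\,ds$ is a left Haar measure on $\HH$. If $\xi_1\neq0$, then $h\mapsto\omega=h^T\xi$ is a diffeomorphism onto the half-space $\omega_1\xi_1>0$. It satisfies $\omega_1=a\xi_1$ and carries $dh$ to $|\omega_1|^{-d}d\omega$.
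\item[(iii)] For each neighbourhood $V$ of $s_0$ there are a compact neighbourhood $V'$ of $s_0$ and $\varepsilon>0$ with the following property: if $s\in V'$ and $\zeta=S_s^T\xi\ne0$ satisfies $|\zeta'|\le\varepsilon|\zeta_1|$, then $\xi\in\C(V)$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) The first formula is immediate. The shear $A_aS_\sigma A_a^{-1}$ has parameter $\sigma(a)$, because its inverse transpose maps $e_1$ to $aA_a^{-1}(1,\sigma)$.

(ii) The map $\sigma\mapsto s*\sigma$ is affine with Jacobian $1$, and $\sigma\mapsto\sigma(a)$ has Jacobian $a^{d-2\kappa}$. This gives the left invariance of $dh$. It also shows that $ds$ is a Haar measure of the commutative group of shears. Hence $ds$ is preserved by the inversion $s\mapsto s^*$, which is the smooth involution given by $(1,s^*)=S_s^Te_1$. For $\xi=e_1$ we have $\omega=A_a(1,s^*)$, so $\omega_1=a$ and $d\omega=a^{2\kappa-1}da\,ds$, as claimed. A general $\xi$ equals $\pm p^Te_1$ with $p\in\HH$. Then $h^T\xi=\pm(ph)^Te_1$, and left invariance applies.

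(iii) If $\zeta=\zeta_1(1,\sigma)$, then $\xi=\zeta_1(1,s*\sigma)$, and $*$ is continuous.
\end{proof}

\section{A direct theorem}\label{sec:direct}

For $K>0$ consider the following conditions on $\psi\in L^2$:
\begin{align}
\|\psi_a\|_{L^2(|x|>1)}&=O(a^K),\tag{A$_K$}\\
\|\hat\psi_a\|_{L^2(|\xi'|>|\xi_1|)}&=O(a^K),\tag{B$_K$}\\
\int|\hat\psi(\omega)|\,|\omega_1|^{-K-\kappa}d\omega&<\infty.\tag{C$_K$}
\end{align}
The first two are meant for $a\to0$, but then they hold for all $a>0$. For any measurable set $E$,
\begin{equation}\label{eq:scale}
\|\psi_a\|_{L^2(A_b^{-1}E)}=\|\psi_{ab}\|_{L^2(E)},\qquad
\|\hat\psi_a\|_{L^2(A_bE)}=\|\hat\psi_{ab}\|_{L^2(E)} .
\end{equation}
Taking $b$ large, we see that (A$_K$) and (B$_K$) imply the same bounds on the sets $\{|x|>\varepsilon\}$ and $\{|\xi'|>\varepsilon|\xi_1|\}$, for every $\varepsilon>0$. In the planar case (\ref{eq:scale}) with $R=b^{-1/2}$ turns them into the conditions of the introduction.

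\begin{theorem}[Direct Theorem]\label{thm:direct}
Let $0\ne\psi\in L^2$, $K>0$ and $N\in\R$. Consider the statement
\begin{equation}\label{eq:direct}
\WF^N(f)^c\subseteq\D^K_\psi(f)\quad\text{for all }f\in L^2 .
\end{equation}
\begin{itemize}
\item[(i)] It implies {\rm(A$_K$)}, {\rm(B$_K$)} and $N\ge K+\kappa$.
\item[(ii)] For $N=K+\kappa$ it holds if and only if {\rm(A$_K$)}, {\rm(B$_K$)} and {\rm(C$_K$)} hold.
\item[(iii)] For $N>\max(K+\kappa,d/2)$ it holds if and only if {\rm(A$_K$)} and {\rm(B$_K$)} hold.
\end{itemize}
\end{theorem}

We first show that localization in space and in direction already forces $\hat\psi$ to be small near $\omega_1=0$. The argument is the elementary uncertainty principle of \cite{DS}, applied on slices.

\begin{lemma}\label{lem:strip}
Let $G=\{|\xi_1|\le1\}\cup\{|\xi'|>|\xi_1|\}$. If {\rm(A$_K$)} and {\rm(B$_K$)} hold, then $\|\hat\psi_a\|_{L^2(G)}\lesssim a^K$ for all $a>0$.
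\end{lemma}

\begin{proof}
Let $E=\{|x'|\le\varepsilon\}$ and $F=\{|\xi'|\le1\}$, with $\varepsilon$ so small that $|E||F|\le1/4$. For $v\in L^2(\R^{d-1})$ we have $\|\widehat{1_Ev}\|_{L^2(F)}\le|F|^{1/2}\|1_Ev\|_1\le\frac12\|v\|_2$. Therefore
$$
\|v\|_2\le2\|v\|_{L^2(E^c)}+2\|\hat v\|_{L^2(F^c)} .
$$
Apply this to the Fourier transform of $\psi_a$ in $x_1$, for each fixed $\xi_1\in[-1,1]$, and take $L^2$ norms in $\xi_1$. This gives
$$
\|\hat\psi_a\|_{L^2(|\xi_1|\le1)}\le2\|\psi_a\|_{L^2(|x|>\varepsilon)}+2\|\hat\psi_a\|_{L^2(|\xi'|>|\xi_1|)}\lesssim a^K .\qedhere
$$
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:direct}]
\emph{Sufficiency.} Let $(t_0,s_0)$ be $N$-regular, with cutoff $\Phi$ and neighbourhood $V$. Take $V'$ and $\varepsilon$ from Lemma~\ref{lem:group}(iii). After decreasing $\varepsilon$, there is a neighbourhood $U$ of $t_0$ such that $|S_s^{-1}(x-t)|>\varepsilon$ whenever $s\in V'$, $t\in U$ and $\Phi(x)\ne1$.

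As in \cite{G}, write $f=(1-\Phi)f+\Phi f$ and estimate the first term in space and the second in frequency. For the second, use (\ref{eq:ft}) and substitute $\zeta=S_s^T\xi$. Where $|\zeta'|\le\varepsilon|\zeta_1|$ we have $|\widehat{\Phi f}(\xi)|\lesssim\jb\zeta^{-N}$. Everywhere else we use Cauchy--Schwarz. For $s\in V'$ and $t\in U$ we obtain
\begin{equation}\label{eq:basic}
|\SH_\psi f(a,s,t)|\lesssim\|\psi_a\|_{L^2(|x|>\varepsilon)}+\|\hat\psi_a\|_{L^2(|\zeta'|>\varepsilon|\zeta_1|)}+J(a),
\end{equation}
where
$$
J(a)=\int_{|\zeta'|\le\varepsilon|\zeta_1|}\jb\zeta^{-N}|\hat\psi_a(\zeta)|\,d\zeta .
$$
The first two terms are $O(a^K)$. For $N\ge0$ the substitution $\omega=A_a\zeta$ gives
\begin{equation}\label{eq:J}
J(a)\le a^{N-\kappa}\int|\hat\psi(\omega)||\omega_1|^{-N}d\omega ,
\end{equation}
which proves sufficiency in (ii).

In (iii) we have $\jb\zeta^{-N}\in L^2$, so the set $G$ contributes $O(a^K)$ to $J(a)$ by Lemma~\ref{lem:strip}. Every $\zeta$ lies in $A_bG$ for large $b$. Hence $G^c$ is covered by the sets $A_{2b}G\cap A_bG^c$ with $b=1,2,4,\dots$. By (\ref{eq:scale}) and Lemma~\ref{lem:strip}, $G^c$ contributes at most
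$$
\sum_b\|\hat\psi_a\|_{L^2(A_{2b}G)}\big\||\zeta_1|^{-N}\big\|_{L^2(A_bG^c)}
\lesssim\sum_b(ab)^Kb^{\kappa-N}\big\||\zeta_1|^{-N}\big\|_{L^2(G^c)}\lesssim a^K .
$$
The last norm is finite because $N>d/2$, and the sum converges because $N>K+\kappa$.

\emph{Necessity.} Assume (\ref{eq:direct}). Let $X$ be a Banach space, continuously embedded in $L^2$, all of whose elements are $N$-regular at $(0,0)$. Then $\langle f,\psi_a\rangle=O(a^K)$ for each $f\in X$, and the uniform boundedness principle gives
\begin{equation}\label{eq:ubp}
|\langle f,\psi_a\rangle|\le C_Xa^K\|f\|_X\qquad(f\in X,\ 0<a\le1).
\end{equation}
The choice $X=\{f\in L^2:f=0\text{ on }|x|\le1\}$ yields (A$_K$), and $X=X_0$ yields (B$_K$).

Finally let $X$ be defined by the norm $\|f\|_2+\|\jb\xi^N\hat f\|_\infty$. This choice is allowed by Lemma~\ref{lem:loc}. For a compact set $E\subset\{\omega_1\ne0\}$ put
$$
\hat f_a(\xi)=|\xi_1|^{-N}(1_E\operatorname{sgn}\hat\psi)(A_a\xi),\qquad I_E=\int_E|\hat\psi(\omega)||\omega_1|^{-N}d\omega ,
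$$
where $\operatorname{sgn}z=z/|z|$ and $\operatorname{sgn}0=0$. Then $\langle f_a,\psi_a\rangle=a^{N-\kappa}I_E$ and $\|f_a\|_2\le C_Ea^{N-\kappa}$. Since $\jb\xi/|\xi_1|\to1$ uniformly on $A_a^{-1}E$, we also have $\|\jb\xi^N\hat f_a\|_\infty\le2$ for small $a$. So (\ref{eq:ubp}) gives
$$
I_E\le C_X\big(2a^{K+\kappa-N}+C_Ea^K\big).
$$
Let $a\to0$. If $N<K+\kappa$, then $I_E=0$ for all $E$, which contradicts $\psi\ne0$. If $N=K+\kappa$, then $I_E\le2C_X$ for all $E$, which is (C$_K$).
\end{proof}

For Schwartz windows the conditions reduce to a count of moments, and distributions can be admitted. With $\Phi$, $U$ and $V'$ as above, $|h^{-1}(x-t)|\gtrsim a^{-\mu}|x-t|$ and $|x-t|\gtrsim1$ on the support of $1-\Phi$. Thus every Schwartz seminorm of $(1-\bar\Phi)\psi_{ast}$ is $O(a^\infty)$, and
\begin{equation}\label{eq:far}
\SH_\psi\big((1-\Phi)f\big)(a,s,t)=O(a^\infty)\qquad(\psi\in\Sw,\ f\in\Sw'),
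\end{equation}
uniformly for $s\in V'$ and $t\in U$.

\begin{theorem}\label{thm:count}
Let $\psi\in\Sw$ have exactly $M\le\infty$ vanishing moments. Let $m\ge0$ and $K>d/2-\kappa-m$. Then $\WF^{K+\kappa}(f)^c\subseteq\D^K_\psi(f)$ holds for all $f\in\Sw'_m$ if and only if
\begin{equation}\label{eq:count}
M\ge\frac{K+\lambda m}{1-\lambda}-\frac12 .
\end{equation}
\end{theorem}

\begin{proof}
Assume (\ref{eq:count}) and put $N=K+\kappa$. If $M=\infty$, replace it by a large integer. By (\ref{eq:far}) and $\Phi f\in H^{-m}$, the argument for (\ref{eq:basic}) gives
$$
|\SH_\psi f(a,s,t)|\lesssim O(a^\infty)+P_\varepsilon(a)+J(a),\qquad
P_\varepsilon(a)=\|\jb\zeta^m\hat\psi_a\|_{L^2(|\zeta'|>\varepsilon|\zeta_1|)} .
$$
Put $\omega=A_a\zeta$, so that $|\zeta'|\le a^{-\lambda}|\omega'|$. On the domain of $P_\varepsilon$ we have $|\omega_1|\lesssim a^{1-\lambda}|\omega'|$ and $\jb\zeta\lesssim a^{-\lambda}\jb{\omega'}$. Also $|\hat\psi(\omega)|\lesssim|\omega_1|^M\jb{\omega'}^{-L}$ for every $L$. Integrating first in $\omega_1$ gives
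\begin{equation}\label{eq:P}
P_\varepsilon(a)\lesssim a^{(1-\lambda)(M+1/2)-\lambda m}\le a^K .
\end{equation}
Since $K+m>d/2-\kappa\ge(d-1)(1-\lambda)/2$, we have
$$
M+\frac12\ge K+\frac{\lambda(K+m)}{1-\lambda}>K+\frac{\lambda(d-1)}2\ge N-\frac12 .
$$
So $M>N-1$, and for $N\ge0$ the bound (\ref{eq:J}) gives $J(a)\lesssim a^K$. For $N<0$ the same follows from $\jb\zeta^{-N}\lesssim a^N\jb\omega^{-N}$.

Conversely, assume the inclusion and let $M<\infty$. Uniform boundedness on $X_m$ gives $P_1(a)\lesssim a^K$. Fix $j$ with $\lambda_j=\lambda$. Choose a small ball in $\R^{d-1}$ and $c>0$ such that $|\hat\theta(0,\omega')|\ge2c$ and $|\omega_j|\ge2c$ on the ball. If $\omega'$ lies in this ball, $|\omega_1|<ca^{1-\lambda}$ and $a$ is small, then
$$
|\zeta'|\ge2ca^{-\lambda}>|\zeta_1|,\qquad|\hat\psi(\omega)|\ge c|\omega_1|^M .
$$
Hence $P_1(a)\gtrsim a^{(1-\lambda)(M+1/2)-\lambda m}$, and (\ref{eq:count}) follows.
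\end{proof}

\section{A reproducing formula}\label{sec:rep}

The next lemma replaces the frames of \cite{G}. It builds a band-limited window from an arbitrary one, using only a compact set of dilations.

\begin{lemma}\label{lem:rep}
Let $\psi\in L^2$ be two-sided. There are $\rho_\pm\in C_c^\infty(\HH)$ and $k_\pm\in\Sw$ such that
\begin{equation}\label{eq:rep}
\eta=\sum_\pm\int_\HH\int_{\R^d}\rho_\pm(g)k_\pm(y)\,T_yD_g\psi\,dy\,dg
\end{equation}
satisfies $\hat\eta\in C_c^\infty$ and $\hat\eta=1$ near $e_1$ and near $-e_1$. The integral converges in $L^2$, and in $\Sw$ if $\psi\in\Sw$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:group}(ii), the function $g\mapsto\hat\psi(\pm g^Te_1)$ is locally integrable on $\HH$ and is not zero almost everywhere. So we can choose $\tilde\rho_\pm\in C_c^\infty(\HH)$ such that
$$
v_\pm(\omega)=\int_\HH\tilde\rho_\pm(g)\hat\psi(g^T\omega)\,dg
$$
does not vanish at $\pm e_1$. By left invariance,
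$$
v_\pm(\pm p^Te_1)=\int_\HH\tilde\rho_\pm(p^{-1}g)\hat\psi(\pm g^Te_1)\,dg ,
$$
which is a smooth function of $p\in\HH$. Thus $v_\pm$ is smooth on the half-space $\pm\omega_1>0$.

Choose $\hat\eta_\pm\in C_c^\infty$, equal to $1$ near $\pm e_1$ and supported in the part of this half-space where $v_\pm\ne0$. Put $\hat k_\pm=\hat\eta_\pm/v_\pm\in C_c^\infty$ and $\rho_\pm(g)=(\det g)^{-1/2}\tilde\rho_\pm(g)$. The Fourier transform of (\ref{eq:rep}) is then $\hat k_+v_++\hat k_-v_-=\hat\eta_++\hat\eta_-$. The integral converges because $\rho_\pm$ has compact support, $k_\pm$ decays rapidly, and the relevant norms of $T_yD_g\psi$ grow at most polynomially in $y$.
\end{proof}

\begin{lemma}\label{lem:transfer}
Let $(f,\psi)$ be a pair with $\psi$ two-sided, and let $U\times V$ be a bounded open neighbourhood of $(t_0,s_0)$. Let $F=|\SH_\psi f|$ on $\{a\le1,\,s\in V,\,t\in U\}$ and $F=0$ elsewhere. There are $a_0>0$ and a bounded open neighbourhood $U'\times V'$ of $(t_0,s_0)$ such that
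$$
|\SH_\eta f(h,t)|\le\sum_\pm\int_\HH\int_{\R^d}|\rho_\pm(g)k_\pm(y)|\,F(hg,t+hy)\,dy\,dg+O(a^\infty),
$$
uniformly for $a<a_0$, $s\in V'$ and $t\in U'$.
\end{lemma}

\begin{proof}
Since $T_tD_hT_yD_g=T_{t+hy}D_{hg}$, formula (\ref{eq:rep}) gives
$$
\SH_\eta f(h,t)=\sum_\pm\int_\HH\int_{\R^d}\overline{\rho_\pm(g)k_\pm(y)}\,\SH_\psi f(hg,t+hy)\,dy\,dg .
$$
Take $U'$ and $V'$ with closures in $U$ and $V$. By Lemma~\ref{lem:group}(i), for small $a$ and $g\in\operatorname{supp}\rho_\pm$, the element $hg$ has scale at most $1$ and shear parameter in $V$. If $t+hy\notin U$, then $|y|\gtrsim a^{-\mu}$. For any pair there is an $n$ such that $|\SH_\psi f(hg,t+hy)|\lesssim a^{-n}\jb y^n$. As $k_\pm\in\Sw$, these $y$ contribute $O(a^\infty)$.
\end{proof}

Choose $0<\delta<1/2$ such that $\hat\eta=1$ on the closed balls of radius $2\delta$ around $\pm e_1$. Let $\mathcal B$ be the union of the closed balls of radius $\delta$ around these two points.

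\begin{lemma}\label{lem:fourier}
Let $f\in\Sw'$ and $\Phi\in C_c^\infty$. Uniformly for bounded $s$ and $h^T\xi\in\mathcal B$,
$$
\widehat{\Phi f}(\xi)=a^{-\kappa}\int\Phi(t)\,\SH_\eta f(h,t)\,e^{-2\pi it\cdot\xi}dt+O(a^\infty).
$$
\end{lemma}

\begin{proof}
By (\ref{eq:ft}), the Fourier transform of $a^{-\kappa}\SH_\eta f(h,\cdot)$ is $\hat f\,\overline{\hat\eta(h^T\cdot)}$. The error is therefore the value of $\hat f$ on the test function
$$
\zeta\mapsto\hat\Phi(\xi-\zeta)\big(1-\overline{\hat\eta(h^T\zeta)}\big).
$$
The second factor has uniformly bounded derivatives, and it vanishes for $|\zeta-\xi|\le ca^{-\mu}$ with some $c>0$. Since $|\xi|\lesssim a^{-1}$ and $\hat\Phi\in\Sw$, every Schwartz seminorm of the test function is $O(a^\infty)$.
\end{proof}

\section{An inverse theorem}\label{sec:inverse}

\begin{theorem}[Inverse Theorem]\label{thm:inverse}
Let $(f,\psi)$ be a pair with $\psi$ two-sided. For all $K,r\in\R$,
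$$
\D^K_\psi(f)\subseteq\WF^{K-\kappa}(f)^c,\qquad
\D^\infty_\psi(f)\subseteq\WF(f)^c,\qquad
\Q^r_\psi(f)\subseteq\WF_{H^r}(f)^c .
$$
\end{theorem}

\begin{proof}
Let $U\times V$ be a bounded open neighbourhood of $(t_0,s_0)$ on which the hypothesis holds. Take $F,U',V',a_0$ from Lemma~\ref{lem:transfer}, and let $\Phi\in C_c^\infty(U')$ equal $1$ near $t_0$.

If $F\lesssim a^K$, then Lemma~\ref{lem:transfer} gives $|\SH_\eta f(h,t)|\lesssim a^K$ for $a<a_0$, $s\in V'$ and $t\in U'$. For large $\xi\in\C(V')$ choose $a=1/|\xi_1|$ and $s=\xi'/\xi_1$, so that $h^T\xi=\pm e_1$. Lemma~\ref{lem:fourier} yields
$$
|\widehat{\Phi f}(\xi)|\lesssim a^{K-\kappa}\approx\jb\xi^{\kappa-K} .
$$
As $\widehat{\Phi f}$ is continuous, this proves the first inclusion. The second follows because $\Phi$ and $V'$ do not depend on $K$.

For the third, the hypothesis says that $F\in L^2(\nu)$, where $d\nu=a^{-2r-2\kappa}dh\,dt$. The substitution $(h,t)\mapsto(hg,t+hy)$ multiplies $\nu$ by a constant that depends only on $g$, and continuously so. By Lemma~\ref{lem:transfer} and Minkowski's inequality, $\SH_\eta f$ is square integrable for $\nu$ on $\{a<a_0,\,s\in V',\,t\in U'\}$. The set $h^{-T}\mathcal B$ has measure $O(a^{-2\kappa})$, so Lemma~\ref{lem:fourier} and Plancherel's theorem give
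$$
\int_{h^T\xi\in\mathcal B}|\widehat{\Phi f}(\xi)|^2d\xi\lesssim a^{-2\kappa}\int_{U'}|\SH_\eta f(h,t)|^2dt+O(a^\infty).
$$
Integrating against $a^{-2r}dh$ we find
$$
\int|\widehat{\Phi f}(\xi)|^2w(\xi)\,d\xi<\infty,\qquad
w(\xi)=\int_{a<a_0,\ s\in V',\ h^T\xi\in\mathcal B}a^{-2r}dh .
$$
Let $V''\subset V'$ be a compact neighbourhood of $s_0$, and let $\xi\in\C(V'')$ be large. The element $p\in\HH$ with $p^T\xi=\pm e_1$ has scale $1/|\xi_1|$ and shear parameter in $V''$. We have $h^T\xi\in\mathcal B$ exactly when $h=pg$ with $g$ in the compact set $\{g:g^Te_1\in\mathcal B\}$, which has positive measure. By Lemma~\ref{lem:group}(i), all these $h$ satisfy $s\in V'$, $a<a_0$ and $a\approx1/|\xi_1|$. Left invariance gives $w(\xi)\approx\jb\xi^{2r}$, which proves the third inclusion.
\end{proof}

The exponent $K-\kappa$ is optimal for every window that satisfies a direct theorem of order $K>\kappa$. To see this we need a pointwise version of Lemma~\ref{lem:strip}, which is proved in the appendix.

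\begin{lemma}\label{lem:point}
If {\rm(A$_K$)} and {\rm(B$_K$)} hold with $K>\kappa$, then $|\hat\psi(\omega)|\lesssim|\omega_1|^{K-\kappa}$.
\end{lemma}

\begin{theorem}\label{thm:sharp}
Let $\psi$ satisfy {\rm(A$_K$)} and {\rm(B$_K$)}. Put $\gamma=K-\kappa$ if $K>\kappa$, and $\gamma=K$ if $0<K\le\kappa$. For every $N>\gamma$ there is $f\in L^2$ such that $|\SH_\psi f(a,s,t)|\lesssim a^K$ for all $a,s,t$, while $(0,0)\in\WF^N(f)$.
\end{theorem}

\begin{proof}
Fix a real function $\phi$ with $\hat\phi\in C_c^\infty(|\xi|<1)$ and $\phi(0)=1$. For $R\ge1$ let $\phi_R(x)=\phi(x)e^{2\pi iRx_1}$, so that $\hat\phi_R$ is supported in $|\xi_1|\le2R$. We claim that
$$
|\langle\phi_R,\psi_{ast}\rangle|\lesssim R^\gamma a^K .
$$
If $K>\kappa$, then (\ref{eq:ft}) and Lemma~\ref{lem:point} give the bound $\|\hat\phi\|_1a^\kappa(aR)^{K-\kappa}$, up to a constant. Otherwise, Cauchy--Schwarz, (\ref{eq:scale}) and Lemma~\ref{lem:strip} give the bound $\|\phi\|_2\|\hat\psi_{2aR}\|_{L^2(|\xi_1|\le1)}\lesssim(aR)^K$.

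Choose $\gamma<N'<N$ and consider the lacunary series
\begin{equation}\label{eq:lac}
f=\sum_{j\ge1}2^{-jN'}\phi_{2^j}\in L^2 .
\end{equation}
By the claim, $|\SH_\psi f|\lesssim a^K$. Let $\Phi\ge0$ be a test function with $\Phi(0)>0$, supported where $\phi>0$. Since $|2^j-2^i|\ge2^{j-1}$ for $i\ne j$,
$$
\widehat{\Phi f}(2^je_1)=2^{-jN'}\int\Phi\phi+O(2^{-jk})\quad\text{for every }k .
$$
This is not $O(2^{-jN})$. The support of $\Phi$ can be arbitrarily small, so Lemma~\ref{lem:loc} shows that $(0,0)\in\WF^N(f)$.
\end{proof}

\section{Resolution of the Wavefront Set}\label{sec:res}

\begin{theorem}[Finite order]\label{thm:I}
Let $K>0$ and let $\psi\in L^2$ be two-sided. The inclusions
$$
\WF^{K+\kappa}(f)^c\subseteq\D^K_\psi(f)\subseteq\WF^{K-\kappa}(f)^c
$$
hold for all $f\in L^2$ if and only if $\psi$ satisfies {\rm(A$_K$)}, {\rm(B$_K$)} and {\rm(C$_K$)}. For each such $\psi$ the exponent $K+\kappa$ cannot be lowered, and if $K>\kappa$ the exponent $K-\kappa$ cannot be raised.

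There are no $0\neq\psi\in L^2$, $K>0$ and $N\in\R$ such that $\D^K_\psi(f)=\WF^N(f)^c$ for all $f\in L^2$.
\end{theorem}

\begin{proof}
The first paragraph combines Theorems \ref{thm:direct}, \ref{thm:inverse} and \ref{thm:sharp}. If equality held, Theorem~\ref{thm:direct}(i) would give (A$_K$), (B$_K$) and $N\ge K+\kappa$. Theorem~\ref{thm:sharp} would then give $N\le K$, a contradiction.
\end{proof}

\begin{theorem}[Infinite order]\label{thm:II}
\begin{itemize}
\item[(i)] A window $\psi\in L^2$ satisfies $\D_\psi^\infty(f)=\WF(f)^c$ for all $f\in L^2$ if and only if it is two-sided and
\begin{equation}\label{eq:all}
|x|^k\psi\in L^2,\qquad(|\omega'|/|\omega_1|)^k\hat\psi\in L^2\qquad\text{for all }k\in\mathbb N .
\end{equation}
No compactly supported window has this property.
\item[(ii)] A window $\psi\in\Sw$ satisfies the same identity for all $f\in\Sw'$ if and only if it is two-sided and has infinitely many vanishing moments.
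\end{itemize}
\end{theorem}

\begin{proof}
(i) For $a\le1$ we have $a|x|\le|A_ax|\le a^\mu|x|$ and
$$
\{|\omega'|>a^{\mu-1}|\omega_1|\}\subseteq A_a\{|\xi'|>|\xi_1|\}\subseteq\{|\omega'|>a^{\lambda-1}|\omega_1|\}.
$$
By (\ref{eq:scale}), condition (\ref{eq:all}) therefore says that (A$_K$) and (B$_K$) hold for all $K$.

Assume this, with $\psi$ two-sided. The neighbourhood in (\ref{eq:basic}) depends only on $\Phi$ and $V$. So the proof of Theorem~\ref{thm:direct}(iii) gives $\WF(f)^c\subseteq\D^\infty_\psi(f)$, and Theorem~\ref{thm:inverse} gives the reverse inclusion.

Conversely, assume the identity. The two spaces used to derive (A$_K$) and (B$_K$) from (\ref{eq:ubp}) consist of functions with $(0,0)\notin\WF(f)$. So that argument applies for every $K$. Suppose that $\hat\psi$ vanished on $\omega_1>0$. The function (\ref{eq:lac}), with any $N'>0$, has its spectrum in that half-space. It would satisfy $\SH_\psi f\equiv0$, although $(0,0)\in\WF(f)$. For the other half-space use $\bar f$.

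If $\psi\ne0$ has compact support, then $\hat\psi$ is analytic. Hence $\hat\psi=\omega_1^Mv$ for some finite $M$ and some continuous $v$ with $v(0,\cdot)\not\equiv0$. Then (\ref{eq:all}) fails for $k=M+1$.

(ii) Necessity follows from (i), by the argument just given with $v=\hat\theta$. For sufficiency, choose $m$ with $f\in\Sw'_m$. The proof of Theorem~\ref{thm:count} applies for all large $K$ on one neighbourhood, and Theorem~\ref{thm:inverse} gives the reverse inclusion.
\end{proof}

Sufficiency in (ii) is due to Grohs in the planar case; see \cite{FG} for other groups. Part (i) admits rough windows. Let $\varphi\in\Sw(\R)$ be real with $\hat\varphi=1$ near $0$. Then
$$
\psi(x)=\big(1_{[0,1]}-1_{[0,1]}*\varphi\big)(x_1)\,e^{-|x'|^2}
$$
is discontinuous along two hyperplanes, and it resolves the wavefront set of every $f\in L^2$.

In the Sobolev scale there is no gap at all.

\begin{theorem}[Sobolev regularity]\label{thm:III}
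Let $\psi\in\Sw$ be two-sided with exactly $M\le\infty$ vanishing moments. Let $m\ge0$ and $r>-\lambda m$. Then $\Q^r_\psi(f)=\WF_{H^r}(f)^c$ holds for all $f\in\Sw'_m$ if and only if
$$
M\ge M_0:=\frac{r+\lambda m}{1-\lambda}+\frac{d-1}2 .
$$
\end{theorem}

\begin{proof}
Necessity is proved in the appendix. Let $M\ge M_0$. By Theorem~\ref{thm:inverse} we only have to show that $\WF_{H^r}(f)^c\subseteq\Q^r_\psi(f)$. Suppose that $\jb\xi^r\widehat{\Phi f}\in L^2(\C(V))$, where $\Phi=1$ near $t_0$ and $V$ is a bounded neighbourhood of $s_0$. Take $V'$ and $\varepsilon$ from Lemma~\ref{lem:group}(iii). By (\ref{eq:far}) we may replace $f$ by $u=\Phi f\in H^{-m}$. Plancherel's theorem in $t$ gives
$$
\int_{\R^d}\int_{V'}\int_0^1|\SH_\psi u|^2a^{-2r-d-1}da\,ds\,dt=\int|\hat u(\xi)|^2W(\xi)\,d\xi,
$$
where
$$
W(\xi)=\int_{a\le1,\ s\in V'}|\hat\psi(h^T\xi)|^2a^{-2r}dh .
$$
It suffices to prove that $W\lesssim\jb\xi^{2r}$ on $\C(V)$ and that $W\lesssim\jb\xi^{-2m}$ almost everywhere outside $\C(V)$.

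Put $\beta=2M_0-d+1$. Then $\beta>0$ and $\beta-2r=\lambda(\beta+2m)>0$. For every $L$,
\begin{equation}\label{eq:psibound}
|\hat\psi(\omega)|^2\lesssim|\omega_1|^{2M_0}\jb{\omega_1}^{-L}\jb{\omega'}^{-L}.
\end{equation}
For $\xi_1\neq0$ substitute $\omega=h^T\xi$ as in Lemma~\ref{lem:group}(ii), and then $\omega_1=a\xi_1$. This gives
$$
W(\xi)\lesssim|\xi_1|^\beta\iint_{\Omega_\xi}a^{\beta-2r-1}\jb{a\xi_1}^{-L}\jb{\omega'}^{-L}\,da\,d\omega',
$$
where $\Omega_\xi\subseteq(0,1]\times\R^{d-1}$ is the image of the domain of integration. For large $L$ the double integral is $\lesssim\jb{\xi_1}^{2r-\beta}$. Since $\jb{\xi_1}\approx\jb\xi$ on $\C(V)$, this proves the first bound.

If $\xi\notin\C(V)$, then $\zeta=S_s^T\xi$ satisfies $|\zeta'|>\varepsilon|\zeta_1|$. Hence $|\omega'|\ge a^\lambda|\zeta'|\gtrsim a^\lambda|\xi|$. As $a\le1$, we have $a^\lambda\lesssim\jb{\omega'}/\jb\xi$ on $\Omega_\xi$. Integrating first in $a$, we obtain for large $L$
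$$
W(\xi)\lesssim|\xi_1|^\beta\int\Big(\frac{\jb{\omega'}}{\jb\xi}\Big)^{\beta+2m}\jb{\omega'}^{-L}d\omega'\lesssim\jb\xi^{-2m}.\qedhere
$$
\end{proof}

\begin{remark}
Any real $r$ is covered by taking $m$ large. For $f\in L^2$ and $r>0$, the proof of sufficiency needs only finite smoothness. It uses (\ref{eq:psibound}) for one large $L$, and (\ref{eq:far}) can be replaced by {\rm(A$_K$)} with $K>r+d/2$. So it also applies to compactly supported spline windows of high enough degree.
\end{remark}

\section{Concluding remarks}

For shearlet groups, the gap between the direct and the inverse theorem for $\WF^N$ is exactly $2\kappa$. In the plane it is $3/2$, compared with $7/2+2\varepsilon$ in (\ref{eq:grohs}). Vanishing moments, smoothness and decay of the window matter only in the direct theorem. The following points are not settled here.

\begin{itemize}
\item {\bf Low orders off the endpoint.} For $K+\kappa<N\le d/2$, Theorem~\ref{thm:direct} shows that (A$_K$) and (B$_K$) are necessary for (\ref{eq:direct}), and sufficient together with (C$_K$). We have not given an exact condition in this range.
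\item {\bf Rough windows in the Sobolev scale.} Theorem~\ref{thm:III} is an equivalence for Schwartz windows. For windows in $L^2$ we have only sufficient conditions.
\item {\bf Other dilation groups.} The frameworks of \cite{FFV,FG} are not limited to shearlet groups. Our sharp exponents are proved for shearlet groups only.
\end{itemize}

\appendix
\section{Appendix}

\begin{proof}[Proof of Lemma \ref{lem:point}]
Fix $n$ with $n\mu>K-\kappa$. Choose $\hat\chi\in C_c^\infty(|\xi|<1/2)$ with integral $1$ and vanishing moments of orders $1,\dots,n-1$. Then $|1-\chi(x)|\lesssim\min(1,|x|^n)$. For $|\xi_1|\le1/2$, Cauchy--Schwarz and Lemma~\ref{lem:strip} give
$$
|\widehat{\chi\psi_a}(\xi)|\le\|\hat\chi\|_2\|\hat\psi_a\|_{L^2(|\zeta_1|\le1)}\lesssim a^K .
$$
Let $B$ be the closed unit ball. The shells $A_{2b}B\setminus A_bB$ with $b\in2^{\mathbb Z}$ cover $\R^d\setminus\{0\}$. Each has measure $\lesssim b^{2\kappa}$, and on it $|1-\chi|\lesssim\min(1,b^{n\mu})$. By (\ref{eq:scale}) and (A$_K$), the $L^2$ norm of $\psi_a$ on it is $\lesssim(a/b)^K$. Hence
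$$
\|(1-\chi)\psi_a\|_1\lesssim a^K\sum_b\min(1,b^{n\mu})\,b^{\kappa-K}\lesssim a^K .
$$
Together these bounds give $a^\kappa|\hat\psi(A_a\xi)|=|\hat\psi_a(\xi)|\lesssim a^K$ for all $a>0$ and $|\xi_1|\le1/2$. Take $a=2|\omega_1|$ and $\xi=A_a^{-1}\omega$.
\end{proof}

\begin{proof}[Proof of necessity in Theorem \ref{thm:III}]
Assume that the identity holds and that $M<\infty$. Put
$$
Q_n(f)=\int_{|t|<1/n}\int_{|s|<1/n}\int_0^1|\SH_\psi f(a,s,t)|^2a^{-2r-d-1}da\,ds\,dt .
$$
The sets $\{f\in X_m:Q_n(f)\le n\}$ are convex and symmetric, and they are closed by Fatou's lemma. By assumption they cover $X_m$. Baire's theorem yields an $n$ such that
\begin{equation}\label{eq:baire}
Q_n(f)\lesssim\|f\|_{H^{-m}}^2\qquad(f\in X_m).
\end{equation}

Let $P$ be the projection of $\R^{d-1}$ onto the coordinates with $\lambda_j=\lambda$. Choose $z\in\R^{d-1}$ with $\hat\theta(0,z)\ne0$ and $Pz\ne0$. Put $c=2/|Pz|$ and $\tau=cPz$. For large $R$ let
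$$
\xi=R(1,\tau),\qquad a_R=(cR)^{-1/\lambda},\qquad f_R(x)=\phi(x)e^{2\pi i\xi\cdot x},
$$
with $\phi$ as in the proof of Theorem~\ref{thm:sharp}. Since $|\tau|=2$, we have $f_R\in X_m$. Also $\|f_R\|_{H^{-m}}^2\approx R^{-2m}\approx a_R^{2\lambda m}$.

For small fixed $\delta>0$, consider those $h$ for which $\omega=h^T\xi$ satisfies
$$
a_RR\le\omega_1\le(1+\delta)a_RR,\qquad|\omega'-z|<\delta .
$$
By Lemma~\ref{lem:group}(ii) they form a set of Haar measure $\approx(a_RR)^{1-d}$. On this set $a_R\le a\le(1+\delta)a_R$ and $\omega_1\approx a_R^{1-\lambda}\to0$. Moreover $S_s^T(1,\tau)=(1,\sigma)$, where
$$
\sigma_j=\frac{\omega_j}{a^{\lambda_j}R}=c\,\omega_j\,a_R^\lambda a^{-\lambda_j}.
$$
Thus $\sigma=\tau+O(\delta)+o(1)$ as $R\to\infty$. Since $S_s=S_\tau S_\sigma^{-1}$, we get $|s|<1/n$ when $\delta$ is small and $R$ is large. We may also assume that $|\hat\theta(\omega)|\gtrsim1$.

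Uniformly for these $h$ and for $|\zeta|\le1$,
$$
\hat\psi\big(h^T(\xi+\zeta)\big)=(aR)^M(1+\zeta_1/R)^M\hat\theta(\omega+h^T\zeta)=(aR)^M\big(\hat\theta(\omega)+o(1)\big).
$$
By (\ref{eq:ft}) it follows that $|\SH_\psi f_R(h,t)|=a^\kappa(aR)^M\big(|\hat\theta(\omega)\phi(t)|+o(1)\big)$. As $\phi(0)=1$, this gives
$$
Q_n(f_R)\gtrsim(a_RR)^{2M+1-d}a_R^{-2r}\approx a_R^{(1-\lambda)(2M+1-d)-2r}.
$$
Comparing with (\ref{eq:baire}) as $R\to\infty$, we obtain $(1-\lambda)(2M+1-d)-2r\ge2\lambda m$, that is, $M\ge M_0$.
\end{proof}

\end{document}
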